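# Optimal metastable-qubit memory without post-selection

Claude

*Autonomous unpublished manuscript*

**Abstract.** A qubit held in metastable levels of a trapped ion is isolated from the light that cools its neighbors, but it is lost when the ion leaves those levels. The longest metastable coherence times have therefore been obtained by discarding trials. Here we determine theoretically how long a qubit can be kept when no trial is discarded. We find the exact optimum for the retention of entanglement, for any number of ions and any adaptive control applied at the erasure checks. Two ions cannot exceed the natural lifetime $T_D$, while three ions checked at intervals $w\ll T_D$ reach $T_D^2/3w$. We construct three-ion codes that attain this limit under common-mode dephasing of any strength. They also correct differential dephasing to any chosen order, even when an ion decays, and can be made immune to ion reordering, in each case with the fewest levels possible. For the $^{137}$Ba$^+$ parameters that gave a post-selected coherence time of 136 s, the limit with ideal control is $7.5\times10^4$ s. We also prove an error bound for imperfect control.

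---

Metastable levels allow one ion species to serve as both memory and coolant [1,2]. Their main error is also easy to locate: an ion that decays begins to fluoresce, which turns the decay into an erasure [3].

Shi *et al.* [4] used this signal to store a qubit in the $5D_{5/2}$ level of $^{137}$Ba$^+$. They measured a coherence time of 136(42) s on trials with no decay and 22(2) s without that selection. Xu *et al.* [5] later placed two metastable $^{171}$Yb$^+$ ions in a decoherence-free subspace (DFS). They obtained about $8\times10^3$ s after discarding leakage, and about $2\times10^3$ s on all trials. Pi *et al.* [6] reached $3.8(1.1)\times10^4$ s in a ground-state DFS, limited by ions exchanging places in a field gradient. A better memory must therefore handle the loss of an ion's state, common-mode and differential dephasing, and reordering.

Codes are known for each of these errors. Correcting an erasure takes four qubits [7] or three qutrits [8]. Constant-excitation qubit codes, which start at four qubits, add immunity to common-mode dephasing [9]. Binomial and spin-cat codes correct dephasing within one carrier but not the loss of that carrier [10,11]. Permutation-invariant codes tolerate reordering [12,13]. As for limits, Bharti, Haug, and Tanggara [14] found the cost of an adaptive erasure-corrected memory up to constant factors, using a converse that counts the events in which every carrier is erased at once.

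Here we replace that converse, for one stored qubit, by an exact limit on the retained entanglement. We then give a family of codes that reaches the limit and handles all four errors with three ions. Both the number of ions and the number of levels per ion are shown to be minimal.

This work is theoretical and sets no experimental record. The storage times below follow from the stated model, and the longest of them need control that, to our knowledge, has not been demonstrated.

**Proposed experiment.** We keep the arrangement of Ref. [4], with a ground-state coolant ion and cooling light that stays on during storage, but shelve $n$ memory ions. Fluorescence is checked at intervals $w$. In each interval, every memory ion decays independently, whatever its state, with probability
$$p=1-e^{-w/T_D}\le \tfrac12 .$$
The check reveals which ions decayed. The illuminated ground manifold and the cooled motion retain no quantum information. At each check a controller may apply any operation to the ions, chosen using an unlimited classical record. For numerical values we take $T_D=30.14$ s and $w=4.05$ ms from Ref. [4].

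Each ion provides $d$ metastable levels $|m\rangle$, $m=0,\dots,d-1$. In the frame rotating at their mean energies, dephasing is described by
$$H=\hbar\sum_j\beta_j(t)\,m_j , \tag{1}$$
where $m_j$ is the level number of ion $j$ and the $\beta_j$ are classical noise processes. This extends the two-level model of Ref. [4] to a Zeeman ladder. We write $\theta_j=\int\beta_j\,dt$ for the phase accumulated by ion $j$, and call the noise common-mode when all $\beta_j$ are equal. For the three-level code below, the level shifts need not be proportional to $m$.

To define the codes, take $n=3$, choose an integer $r\ge1$, and expand
$$\Delta^r=\big[(z_1-z_2)(z_1-z_3)(z_2-z_3)\big]^r=\sum_{\mathbf m}c_{\mathbf m}\,z_1^{m_1}z_2^{m_2}z_3^{m_3}. \tag{2}$$
The coefficients sum to zero. The code $\mathcal C_r$ uses $d=2r+1$ levels and is spanned by
$$|0_L\rangle=\sum_{c_{\mathbf m}>0}\sqrt{\frac{c_{\mathbf m}}{Z}}\,|\mathbf m\rangle,\qquad |1_L\rangle=\sum_{c_{\mathbf m}<0}\sqrt{\frac{|c_{\mathbf m}|}{Z}}\,|\mathbf m\rangle, \tag{3}$$
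with $Z=\frac12\sum|c_{\mathbf m}|$. Forming codewords from the positive and negative parts of a signed distribution is an established method [13,15,16]; applied to $(1-z)^r$, it gives the binomial codes [10]. The new ingredient is the choice of polynomial in Eq. (2).

For $r=1$,
$$|0_L\rangle=\frac{|210\rangle+|102\rangle+|021\rangle}{\sqrt3},\qquad |1_L\rangle=\frac{|012\rangle+|120\rangle+|201\rangle}{\sqrt3}.$$
These are two codewords of the qutrit code of Cleve, Gottesman, and Lo [8]. To our knowledge, the codes with $r\ge2$ are new. The first is
$$|0_L\rangle=\frac{|\{024\}\rangle+\sqrt2\,|\{123\}\rangle}{\sqrt3},\qquad |1_L\rangle=\frac{|\{033\}\rangle+|\{114\}\rangle+|222\rangle}{\sqrt3},$$
where $|\{abc\}\rangle$ is the normalized sum over all distinct orderings.

The memory is *refreshed* whenever a check shows a decay, and optionally also at every multiple of a period $\tau$. A refresh decodes the qubit from the surviving ions, resets the other ions, and encodes again in a new, randomly chosen logical Pauli frame. No trial is discarded.

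**Results.** We first bound the performance of every possible protocol. Let the memory store half of a Bell pair. Let $E(T)$ be the squashed entanglement [17] remaining after a time $T$ that is a multiple of $w$, averaged over the classical record, with $E(0)=1$. For any encoding, any $d$, and any control (Sec. A),
$$E(T)\le q_n^{\,T/w}\equiv e^{-T/T_n},\qquad q_n=\sum_{j=0}^{\nu}\binom{2\nu+1}{j}p^j(1-p)^{2\nu+1-j}, \tag{4}$$
where $\nu=\lfloor(n-1)/2\rfloor$. One consequence is that no protocol has an entanglement fidelity of 0.9 or more at any $T\ge T_n$.

For $n\le2$, Eq. (4) gives $T_n=T_D$, however fast the checks are. Three ions are thus needed to outlast the metastable level. For three ions, $q_3=1-3p^2+2p^3$, and
$$T_3\simeq\frac{T_D^2}{3w}=7.5\times10^4\ \text{s}. \tag{5}$$

The codes $\mathcal C_r$ reach this limit. With $P$ the projector onto $\mathcal C_r$, they have the following properties (Sec. B):

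1. $m_1+m_2+m_3=3r$ on the code, so it is a DFS for common-mode noise.
2. $P\,O\,g(\mathbf m)\,P\propto P$ for every single-ion operator $O$ and every polynomial $g$ of degree less than $r$.
3. $P\,g(\mathbf m)\,P\propto P$ for every polynomial $g$ of degree less than $3r$.
4. For even $r$, every code state is unchanged by any permutation of the ions.

We say that dephasing is corrected to order $\ell$ if all polynomials in $\mathbf m$ of degree at most $\ell$ are correctable errors. By the Knill–Laflamme conditions [18], $\mathcal C_r$ corrects a decay together with dephasing to order $\lfloor(r-1)/2\rfloor$. When no ion decays, it corrects dephasing to order $\lfloor(3r-1)/2\rfloor$.

With ideal refreshes and only common-mode noise, the qubit is therefore recovered perfectly unless two or more ions decay within one check interval. Equation (4) is then an equality, and the Ramsey contrast averaged over all trials is $e^{-T/T_3}$. This holds for noise of any strength and spectrum, without dynamical decoupling. Section F gives codes that attain Eq. (4) in the same way for every $n\ge3$.

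The codes are also the smallest possible (Sec. C). A three-ion DFS that corrects the decay of any one ion, together with dephasing to order $\ell$, requires
$$d\ge4\ell+3,\qquad\text{or}\qquad d\ge4\ell+5\ \text{ if it is also permutation invariant}. \tag{6}$$
These values are attained by $\mathcal C_{2\ell+1}$ and $\mathcal C_{2\ell+2}$, respectively. At the minimum $d$ there is no other solution, apart from changes in the phases of the states $|\mathbf m\rangle$.

Differential dephasing leaves a residual error, which we bound for each noise realization. Let $\delta$ be the largest phase difference $|\theta_i-\theta_j|$ accumulated between surviving ions since the last refresh. A decoder that has no knowledge of the phases achieves an entanglement fidelity $\mathcal F$ with (Sec. D)
$$1-\mathcal F\le\frac{4}{(k!)^2}\Big(\frac{r\delta}{2}\Big)^{2k},\qquad k=\begin{cases}\lceil3r/2\rceil&\text{no decay,}\\ \lceil r/2\rceil&\text{one decay.}\end{cases} \tag{7}$$
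Without a decay, the errors for $r=1$ and $r=2$ are at most $\delta^4/16$ and $\delta^6/9$. By comparison, the two-ion DFS of Refs. [5,6] has error $\sin^2(\delta/2)$ and does not survive a decay. For $\delta<1/e$, both cases of Eq. (7) are at most $4(e\delta)^r$. The error thus falls exponentially with the number of levels while the number of ions stays at three.

Finally, we include imperfect operations, under three assumptions:

- Each refresh returns the ions to the metastable manifold and differs from the ideal one by at most $\epsilon$, measured as half the diamond distance. Decay during the refresh is part of $\epsilon$.
- Unheralded errors of any other kind, including reordering when $r$ is odd, occur at a state-independent rate of at most $\gamma$ per ion.
- The phase noise is independent of the decays. Over any window no longer than $\tau$ it satisfies $\langle(\theta_i-\theta_j)^{2k}\rangle\le(2k-1)!!\,\sigma^{2k}$, as Gaussian noise of mean square at most $\sigma^2$ does.

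Let $\tau$ be a multiple of $w$ and $T$ a multiple of $\tau$. Apart from the errors of writing and reading the qubit, the fidelity over all trials then obeys $1-\mathcal F(T)\le\kappa T$ (Sec. E), where
$$\kappa=\frac{3w}{T_D^2}+\frac{3\,(\eta_{\lceil r/2\rceil}+\epsilon)}{T_D}+\frac{3\eta_{\lceil3r/2\rceil}+\epsilon}{\tau}+3\gamma,\qquad \eta_k=\frac{4\,(2k-1)!!}{(k!)^2}\Big(\frac{r\sigma}{2}\Big)^{2k}. \tag{8}$$
The Ramsey contrast is at least $1-T/T_L$, with $T_L=1/(2\kappa)$.

Table I evaluates this guarantee for white differential noise, $\sigma^2=2\tau/T_\Delta$. Here $T_\Delta$ is the coherence time of a two-ion DFS formed from adjacent levels. The two values used were measured in Yb$^+$, for Zeeman levels [6] and for metastable clock levels [5]. For the levels needed here they are assumptions.

*Table I. Guaranteed $T_L$ from Eq. (8) with $\gamma=0$, rounded down. The refresh period $\tau$ is in parentheses.*

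| $T_\Delta$ | $\epsilon$ | $r=1$ (3 levels) | $r=3$ (7 levels) |
|---|---|---|---|
| 145 s | $10^{-3}$ | 190 s (0.8 s) | 360 s (1.2 s) |
| 145 s | $10^{-4}$ | 630 s (0.26 s) | 1700 s (0.56 s) |
| 8000 s | $10^{-3}$ | 1100 s (6 s) | 2400 s (20 s) |
| 8000 s | $10^{-4}$ | 4000 s (2 s) | 11000 s (8 s) |

**Discussion.** Equation (4) shows that the 22 s measured without selection in Ref. [4] is already close to the limit for one or two memory ions. A third ion raises that limit by a factor of about 2500. The value in Eq. (5) is 550 times the post-selected result of Ref. [4] and twice the ground-state result of Ref. [6], although it is a calculated optimum and those are measurements.

The code $\mathcal C_1$ is the nearest to implementation. In $^{137}$Ba$^+$ it can use the two clock levels of Ref. [4] and any third sublevel. Each of its terms contains each level once, so every level shift shared by the ions cancels. This includes the uniform part of the trap-induced AC Zeeman shift identified in Ref. [4]. Recovery from a decay takes five two-qutrit gates (Sec. B).

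The higher codes need levels with equally spaced sensitivities. The $D_{5/2}$ level of $^{138}$Ba$^+$ can host $\mathcal C_2$, and the $F=3$ manifold of the same level in $^{133}$Ba$^+$ can host $\mathcal C_3$ at low field. Their decoders are more complex, so a given $\epsilon$ will be harder to reach.

Two requirements stand between these results and a measured record. First, Ref. [4] estimates undetected scattering of the cooling light at up to about $10^{-3}$ s$^{-1}$ for the two beams together. At that rate, Eq. (8) guarantees no more than 170 s. The rate is proportional to the time-averaged intensity, which would have to fall by one to three orders of magnitude to approach the entries of Table I. Second, the refresh is not fault tolerant, so $\epsilon$ enters linearly. Reaching $\epsilon=10^{-4}$ calls for individual gate errors below that level and a refresh lasting about a millisecond or less.

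Within the model, these are the only costs of operating with three ions and no post-selection beyond the double decays of Eq. (5) and a dephasing error that falls exponentially with the number of levels. It remains open how few ions allow the refresh itself to tolerate a fault.

## Supplementary material

### A. Limit on the storage time

We use the following published properties of the squashed entanglement $E_{\rm sq}$. It is nonnegative and convex, equals 1 for a Bell pair, does not increase on average under local measurements or operations, and is at least the distillable entanglement [17]. It is also monogamous [19]:
$$E_{\rm sq}(R{:}A)+E_{\rm sq}(R{:}B)\le E_{\rm sq}(R{:}AB).$$
The argument is a quantitative form of the no-cloning argument for the erasure channel [20].

Let $R$ be the other half of the Bell pair and $Q$ the set of $n$ ions. Fix the classical record at the start of an interval. The set of survivors is $S$ with probability $\pi_S=(1-p)^{|S|}p^{\,n-|S|}$, independently of the state. The entanglement that remains is then at most $E_{\rm sq}(R{:}S)$, since dephasing is a local operation. Pairing each $S$ with its complement $\bar S$ and applying monogamy gives
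$$\sum_S\pi_S\,E_{\rm sq}(R{:}S)\le\frac12\sum_S\max(\pi_S,\pi_{\bar S})\;E_{\rm sq}(R{:}Q).$$
For $p\le\frac12$, the larger set has the larger probability. If $X$ is the number of decays, the prefactor on the right is therefore
$$\Pr(X<n/2)+\tfrac12\Pr(X=n/2).$$

For $n=2\nu+1$ this equals $q_n$. For $n=2\nu+2$, let $X'$ count the decays among the first $2\nu+1$ ions. The event $X'\le\nu$ always occurs if $X\le\nu$, and never if $X\ge\nu+2$. If $X=\nu+1$, it occurs exactly when the last ion has decayed, which has conditional probability $\frac12$. The prefactor is again $\Pr(X'\le\nu)=q_n$.

The controller acts only on the memory side and cannot raise the average entanglement. Averaging over the record gives $E(T+w)\le q_nE(T)$, and Eq. (4) follows by induction.

A two-qubit state with Bell-state fidelity at least 0.9 can be twirled and then distilled by hashing [21]. The yield is at least $1-h_2(0.1)-0.1\log_23>0.37>1/e$, where $h_2$ is the binary entropy. By convexity, the decoded state has $E_{\rm sq}\le E(T)$, which is at most $1/e$ when $T\ge T_n$. Its fidelity must then be below 0.9.

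For equality, suppose that a code on $2\nu+1$ ions recovers exactly from any $\nu$ decays. With probability $q_n^{T/w}$, no interval contains more than $\nu$ decays. The Bell pair is then intact, and the record shows this, so $E(T)\ge q_n^{T/w}$. If the memory outputs a maximally mixed qubit otherwise, its contrast over all trials is $q_n^{T/w}$.

### B. Error-correction conditions

Property 1 holds because $\Delta^r$ is homogeneous of degree $3r$. Property 4 holds because $\Delta^r$ is symmetric for even $r$.

For the other two properties we use a moment identity. If $W(\mathbf z)=\sum_{\mathbf m}f_{\mathbf m}\mathbf z^{\mathbf m}$ and $g$ is a polynomial, then
$$\sum_{\mathbf m}f_{\mathbf m}\,g(\mathbf m)=\big[g(z_1\partial_1,z_2\partial_2,\dots)\,W\big]_{\mathbf z=(1,\dots,1)}. \tag{9}$$
The right side is zero whenever $W$ vanishes at $(1,\dots,1)$ to an order greater than $\deg g$.

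The two codewords have disjoint supports. An operator $A(\mathbf m)$ that is diagonal in the levels therefore has no matrix element between them, and
$$\langle0_L|A|0_L\rangle-\langle1_L|A|1_L\rangle=\frac1Z\sum_{\mathbf m}c_{\mathbf m}A(\mathbf m). \tag{10}$$
All $3r$ linear factors of $\Delta^r$ vanish at $(1,1,1)$. Equations (9) and (10) then give property 3.

For property 2, it suffices to take $O=|a\rangle\langle b|$ on ion 3; the other ions are treated identically. If $a\ne b$, then $O\,g(\mathbf m)$ changes $m_1+m_2+m_3$, so its projection onto the code is zero. If $a=b$, the operator is diagonal, and Eq. (10) involves only the coefficient of $z_3^a$ in $\Delta^r$. That coefficient is a polynomial in $z_1,z_2$ divisible by $(z_1-z_2)^r$. It vanishes to order at least $r$ at $(1,1)$, so the sum is zero for $\deg g<r$.

A decay of ion 3 combined with dephasing to order $\ell$ is described by the operators $K=\langle a|_3\,g(\mathbf m)$ with $\deg g\le\ell$. Each product $K^\dagger K'$ is a single-ion operator times a polynomial of degree at most $2\ell$. The Knill–Laflamme conditions $PK^\dagger K'P\propto P$ thus hold for $2\ell<r$. Without a decay they hold for $2\ell<3r$.

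For $r=1$, recovery from a decay can use the circuit of Ref. [8]. With levels taken modulo 3, the codewords are proportional to $\sum_a|a,a+s,a+2s\rangle$, with $s=2$ for $|0_L\rangle$ and $s=1$ for $|1_L\rangle$. They are invariant under cyclic shifts of the ions, so suppose that ion 3 is lost.

The gates $m_2\to m_2-m_1$ and then $m_1\to m_1+2m_2$ give $\sum_a|a+2s,\,s,\,a+2s\rangle$. Ion 2 now holds the qubit, unentangled with the others. Next, reset ion 1 to $\sum_a|a\rangle/\sqrt3$ and ion 3 to $|0\rangle$. The gates $m_2\to m_2+m_1$, $m_3\to m_3-m_1$, and $m_3\to m_3-m_2$ restore the code state.

### C. Minimum number of levels

Consider any two-dimensional three-ion code, with projector $P$, that lies in an eigenspace of $m_1+m_2+m_3$. Suppose that it corrects the decay of any one ion together with dephasing to order $\ell$. For a traceless Hermitian operator $A=PAP$, define
$$W_A(\mathbf z)=\sum_{\mathbf m}\langle\mathbf m|A|\mathbf m\rangle\,\mathbf z^{\mathbf m}.$$
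This polynomial is homogeneous and has degree at most $d-1$ in each variable.

It is nonzero for some $A$. To see this, pick $\mathbf m$ with $P|\mathbf m\rangle\ne0$, let $|u\rangle$ be that vector normalized, and let $|v\rangle$ be the orthogonal code state. Then $\langle\mathbf m|v\rangle=0$, so $A=|u\rangle\langle u|-|v\rangle\langle v|$ has $\langle\mathbf m|A|\mathbf m\rangle>0$.

The Knill–Laflamme conditions for a decay of ion 3 imply
$$\mathrm{tr}\big(A\,|a\rangle\langle a|_3\,m_1^{\,b}\big)=0\qquad\text{for all }a\text{ and }0\le b\le2\ell .$$
Let $W_{A,a}(z_1,z_2)$ be the coefficient of $z_3^a$ in $W_A$. By Eq. (9), $W_{A,a}(z,1)$ and its first $2\ell$ derivatives vanish at $z=1$. Since $W_{A,a}$ is homogeneous, it is divisible by $(z_1-z_2)^{2\ell+1}$. This holds for every $a$, so the same factor divides $W_A$.

Decays of the other two ions give the other two factors of $\Delta$. The three factors are pairwise coprime, so
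$$W_A=\Delta^{2\ell+1}G$$
for some polynomial $G$. Because $\Delta$ has degree 2 in each variable, a nonzero $W_A$ requires $d-1\ge4\ell+2$.

Suppose also that each permutation of the ions acts on the code as an overall phase. Then $W_A$ is symmetric, so $G$ is antisymmetric and is itself divisible by $\Delta$. This requires $d-1\ge4\ell+4$, which completes the proof of Eq. (6).

For uniqueness, let $r$ be $2\ell+1$ or $2\ell+2$, as appropriate, and let $d=2r+1$. Every $W_A$ is then a constant multiple of $\Delta^r$. Taking $A$ to be each logical Pauli operator in turn shows that the unnormalized Bloch vector of $P|\mathbf m\rangle$ is $c_{\mathbf m}\boldsymbol\lambda$, for one fixed nonzero vector $\boldsymbol\lambda$. Choose the logical $z$ axis along $\boldsymbol\lambda$. Then $P|\mathbf m\rangle$ is parallel to $|0_L\rangle$ or $|1_L\rangle$ according to the sign of $c_{\mathbf m}$, and its squared norm is proportional to $|c_{\mathbf m}|$. This is Eq. (3) up to phases.

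### D. Residual differential dephasing

We use the Knill–Laflamme theorem [18] in the following form. If $PK^\dagger K'P\propto P$ for all $K,K'$ in a linear space of errors, there is an isometry $V$ such that $VK|\psi_L\rangle=|\psi\rangle|\xi_K\rangle$ for every such $K$ and every qubit state $\psi$. The vector $\xi_K$ does not depend on $\psi$. The decoder applies $V$ and discards the second factor. After a decay, $V$ acts on the two survivors, and we count the lost ion as part of the discarded factor.

Let $\Phi$ be a Bell state, $\Phi_L$ its encoded form, and $U=e^{-i\boldsymbol\theta\cdot\mathbf m}$. With $k$ as in Eq. (7), Sec. B shows that every polynomial $g$ of degree below $k$ is correctable. Hence $Vg|\Phi_L\rangle$ has no component orthogonal to $\Phi$, and
$$1-\mathcal F=\big\|(1-|\Phi\rangle\langle\Phi|)\,V(U-g)|\Phi_L\rangle\big\|^2\le\max_{c_{\mathbf m}\ne0}|U(\mathbf m)-g(\mathbf m)|^2. \tag{11}$$
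The polynomial $g$ may depend on $\boldsymbol\theta$, although $V$ does not.

To choose $g$, interpolate $e^{-iy}$ at the $k$ Chebyshev nodes $y_j$ of an interval of half-length $L$. The interpolation error is a $k$th divided difference multiplied by $\prod_j(y-y_j)$. The first factor has modulus at most $1/k!$, by the Hermite–Genocchi formula. The second has modulus at most $2(L/2)^k$ on the interval. The squared error is therefore at most $4(L/2)^{2k}/(k!)^2$. To obtain Eq. (7), it remains to show that $L=r\delta$ suffices.

Put $x_j=m_j-r$, so that $\sum_jx_j=0$ and $|x_j|\le r$ on the code. These conditions imply $\sum_j|x_j|=2\max_j|x_j|\le2r$.

Without a decay, $U=e^{-iy}$ up to a global phase, with $y=\boldsymbol\theta\cdot\mathbf x$. Subtracting a constant from all the $\theta_j$ leaves $y$ unchanged and can make every $|\theta_j|\le\delta/2$. Thus $|y|\le r\delta$.

If ion 3 decays, write
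$$\boldsymbol\theta\cdot\mathbf x=\tfrac12(\theta_1-\theta_2)(x_1-x_2)+\big[\theta_3-\tfrac12(\theta_1+\theta_2)\big]x_3 .$$
The last term generates a unitary on the lost ion and can be dropped, so the time of the decay is irrelevant. The first term has modulus at most $r|\theta_1-\theta_2|=r\delta$. This proves Eq. (7).

The bound also holds under reordering when $r$ is even. Let $\theta_j$ be the phase that ion $j$ collects along its path, and let $\Pi$ be the net permutation. Property 4 gives $\Pi U|\psi_L\rangle=(\Pi U\Pi^\dagger)|\psi_L\rangle$. This only permutes the $\theta_j$ and leaves $\delta$ unchanged.

For $r=1$, the bound still holds if $m_j$ in Eq. (1) is replaced by any real function $D_j=D(m_j)$, scaled so that $\max D-\min D=2$:

- The code is supported on the permutations of $(0,1,2)$, so $\sum_jD_j$ is constant.
- Every monomial of degree at most 2 in $D_1,D_2,D_3$ is symmetric under some transposition, while $c_{\mathbf m}$ is antisymmetric. Property 3 follows from Eq. (10). Property 2 does not involve $D$.
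- By the rearrangement inequality, the values of $\sum_j\theta_jD_j$ span an interval of length $2\delta$. After a decay of ion 3, the relevant phase is $\frac12(\theta_1-\theta_2)(D_1-D_2)$, which has modulus at most $\delta$.

### E. Accumulation of errors

The refreshes divide the storage time into segments. Fix the noise realization, the decay record, and the times of the unheralded errors; none of these depends on the stored state or on the random Pauli frames. With ideal refreshes, segment $i$ is then a qubit channel with some entanglement infidelity $e_i$.

Averaging over the independent random frames turns each segment into a Pauli channel with error probability $e_i$ [21]. The composite channel has infidelity at most $\sum_ie_i$. Replacing the ideal refreshes by the real ones, one at a time, changes the final state by at most $\epsilon$ in trace distance per refresh.

We now average over the quantities that were held fixed. There are $T/w$ check intervals, and $p\le w/T_D$. The contributions are as follows.

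- *Two or more decays in an interval.* The expected number of such intervals is at most $3p^2T/w\le3wT/T_D^2$. Each contributes at most 1.
- *Unheralded errors.* Their expected number is at most $3\gamma T$. Each contributes at most 1.
- *Segments ending in one decay.* Their expected number is at most $3T/T_D$. Each lasts at most $\tau$, and $\delta$ involves a single pair of ions. Equation (7) and the moment assumption give $\langle e_i\rangle\le\eta_{\lceil r/2\rceil}$.
- *Segments with no decay.* There are at most $T/\tau$ of them. Here $\delta^{2k}\le\sum_{i<j}(\theta_i-\theta_j)^{2k}$, so each contributes at most $3\eta_{\lceil3r/2\rceil}$ on average.
- *Refreshes.* Their expected number is at most $T/\tau+3T/T_D$. Each contributes at most $\epsilon$.

The sum is $\kappa T$, with $\kappa$ given by Eq. (8). The noise in different segments need not be independent.

A Pauli channel with error probability $e$ reduces the contrast by at most $2e$, and a trace distance $\epsilon$ changes it by at most $2\epsilon$. The contrast is therefore at least $1-2\kappa T$.

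Table I uses $\eta_1=\sigma^2$ and $\eta_2=3\sigma^4/16$ for $r=1$. For $r=3$ it uses $\eta_2=243\sigma^4/16$ and $\eta_5<15.2\,\sigma^{10}$.

### F. Codes for more ions

Let $n=2\nu+1$ with $\nu\ge1$; for even $n$, one ion is left unused. Define the integer analogue of a Reed–Solomon code,
$$\Lambda=\Big\{\mathbf v\in\mathbb Z^n:\ \sum_{j=1}^n j^{\,b}v_j=0\ \text{ for }b=0,\dots,\nu-1\Big\}.$$
Any $\nu$ columns of these constraints form an invertible Vandermonde matrix. Every nonzero vector of $\Lambda$ therefore has at least $\nu+1$ nonzero entries.

For each set $S$ of $\nu$ ions, choose a nonzero $\mathbf v_S\in\Lambda$ that vanishes on $S$. Such a vector exists because there are $\nu$ constraints on the remaining $\nu+1$ entries. Replace $\Delta^r$ in Eq. (2) by
$$W=\mathbf z^{\mathbf u}\prod_{|S|=\nu}\big(1-\mathbf z^{\mathbf v_S}\big)^r ,$$
where $\mathbf u$ is chosen to make all exponents nonnegative. This polynomial is nonzero and its coefficients sum to zero, so Eq. (3) defines a code. For $\nu=1$ and the shortest choice of the $\mathbf v_S$, it is $\mathcal C_r$.

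The code is supported on $\mathbf u+\Lambda$. The constraint with $b=0$ fixes $\sum_jm_j$, so the code is a DFS for common-mode noise.

Now consider $|\mathbf a\rangle\langle\mathbf b|_S\,g(\mathbf m)$, with $|S|=\nu$ and $\deg g<r$. If $\mathbf a\ne\mathbf b$, a nonzero matrix element would require two distinct points of the support that differ in at most $\nu$ places, which is impossible. If $\mathbf a=\mathbf b$, Eq. (10) involves only the coefficient of $\prod_{j\in S}z_j^{a_j}$ in $W$. That coefficient is divisible by $(1-\mathbf z^{\mathbf v_S})^r$, because this factor contains no variable from $S$. It thus vanishes to order at least $r$ at $(1,\dots,1)$, and Eq. (9) gives zero.

The code therefore corrects any $\nu$ decays together with dephasing to order $\lfloor(r-1)/2\rfloor$. Since $\sum_jm_j$ is fixed, a common phase acquired by the survivors after a decay is equivalent to a unitary on the lost ions and has no effect. By Sec. A, the code attains Eq. (4) under arbitrary common-mode noise. We do not claim that its number of levels is minimal for $\nu\ge2$.
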